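\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}
\newtheorem{dfn}{Definition}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\al}{\widetilde{\alpha}}
\newcommand{\sso}{\preceq_*}

\title{\bf Post-hoc $\alpha$ Hypothesis Testing\\ beyond the Expected Size Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the level $\alpha$ of a test is chosen after seeing the data, then the size given the chosen level is a random multiple of that level: the size distortion.
\citet{koning2023} shows that its expectation is at most 1 for every such choice if and only if $1/p$ is an $e$-value.
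We determine its entire distribution.
If the data are continuous or the choice may be randomized, the distributions that the size distortion can be made to approximate are exactly those below $1/p$ in the star-shaped order.
This gives the exact post-hoc criterion for every law-invariant way of weighing distortions, under a weak continuity condition, and classifies the resulting notions of validity.
We find that $e$-values are necessary however distortions are weighed: unless the tests at levels below 1 come from an $e$-value, some choice of the level makes the size exceed the level with probability one.
Moreover, a continuous notion that allows independent $p$-values to be multiplied either coincides with $e$-value validity or admits no non-constant $e$-value with mean 1.
Finally, we derive a worst-case formula for general measures of distortion, and show that on $N$ equally likely outcomes, without randomization, necessity holds up to an error of exact order $N^{-1/2}$.
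\end{abstract}

\noindent{\it Keywords:} $p$-values, $e$-values, data-dependent level, star-shaped order.

\section{Introduction}
A significance level is a promise about how often a true hypothesis is rejected.
The promise is easy to keep if the level is fixed in advance, but analysts often settle on a level only once they have seen the $p$-value.
The \emph{size}, the probability of a false rejection given the reported level, may then be far too large at some levels and too small at others.

\citet{koning2023} builds a theory of \emph{post-hoc $\alpha$ testing} for this situation.
He divides the size by the level, and asks that this \emph{size distortion} be at most 1 on average, whichever data-dependent level is used.
His main theorem states that a $p$-value $p$ has this property if and only if $\E\,1/p \leq 1$, that is, if and only if $e = 1/p$ is an $e$-value.
As he points out, the theorem rests on two choices:
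\begin{itemize}
	\item \textbf{How distortions are weighed}. The expectation could be replaced by a median, a tail probability or a geometric mean.
	\item \textbf{How a distortion is measured}. The ratio of size and level could be replaced by their difference, or by some other loss.
\end{itemize}
A skeptic may therefore accept the theorem and still hope that a more forgiving choice allows smaller $p$-values.

We settle this by describing everything that a data-dependent level can do.
Our main result is that the size distortion $D$ always satisfies
\begin{align}\label{eq:intro}
	\E[D\,\I\{D > t\}] \leq \E[e\,\I\{e > t\}], \quad \textnormal{for all } t \geq 0,
\end{align}
and that \emph{there is no other restriction}: any distribution that satisfies \eqref{eq:intro} can be reproduced by a suitable level, up to an arbitrarily small error.
The case $t = 0$ recovers the theorem of \citet{koning2023}.

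The remaining inequalities tell us what happens under other choices.
For example, the largest probability with which the size can be made to exceed the level is $\min\{1, \E[e\,\I\{e > 1\}]\}$.
If $\E[e\,\I\{e > 1\}] > 1$, there is even a rule under which \emph{every} reported level is too small.
No way of measuring or weighing distortions can excuse such a rule, so the skeptic has nothing to gain at levels below 1.

We also find that $e$-values are hard to escape in the other direction.
A way of weighing distortions that accepts classical tests must accept all $e$-values.
One that allows independent $p$-values to be multiplied, and accepts a single non-constant likelihood ratio, accepts all $e$-values and nothing else.
Both statements need only weak continuity conditions.

We prove the main result in Section \ref{sec:main} and draw the consequences for $e$-values in Section \ref{sec:e-values}.
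Section \ref{sec:general} covers other measures of distortion, and Section \ref{sec:discrete} covers discrete data without randomization.

\subsection{Contributions to the literature}
The use of $e$-values at data-dependent levels goes back to \citet{katsevich2020}, \citet{wang2022} and \citet{xu2024} in multiple testing, and to \citet{grunwald2024} in decision theory.
The converse, that post-hoc validity requires an $e$-value, is due to \citet{koning2023}; see also \citet[Chapter 4]{ramdas2025}.
\citet{chugg2026a} study admissibility, \citet{chugg2026b} develop an asymptotic theory, and \citet{hemerik2024} compute the distortions caused by specific rules.
The guarantees in this line of work are stated in expectation, a criterion that can be traced to \citet{vovk1993}.

The closest work is \citet{koning2026}, who shows that three axioms single out the expected size distortion.
He also shows that a $p$-value that is valid but fails the $e$-value condition is distributed as a mixture of invalid tests, which is a precursor of our Theorem \ref{thm:necessity}.
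His axioms rule out the other ways of weighing distortions, whereas we determine what each of them implies.
Appendix \ref{sec:koning} contains a detailed comparison.

Relative to this literature, we make four contributions.
First, we characterize the distribution of the size distortion, and with it the possible notions of post-hoc validity (Theorems \ref{thm:main} and \ref{thm:classification}).
Second, we obtain the necessity of $e$-values from a single requirement that is much weaker than these axioms, and we characterize $e$-values without any linearity or mixing assumption (Theorems \ref{thm:necessity}--\ref{thm:products}).
Third, we solve the post-hoc problem for general measures of distortion (Theorems \ref{thm:sizes} and \ref{thm:duality}).
Fourth, we find the exact order of the error caused by discreteness (Theorem \ref{thm:discrete}).

Several of our tools are borrowed.
The star-shaped order is classical \citep{barlow1969, shaked2007}.
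Conditioning on cells that join rejections to non-rejections is the device of conditional frequentist testing \citep{kiefer1977, berger1994}, which \citet{grunwald2023} relates to $e$-values.
Diluting a favorable event with just enough unfavorable outcomes is also the basic construction in Bayesian persuasion \citep{kamenica2011}.

\section{Testing with data-dependent $\alpha$}

\subsection{Size and size distortion}
Let $\P$ denote the distribution of the data under the hypothesis.\footnote{For a composite hypothesis, validity means validity under each of its members, and our results apply to each member separately.}
By a $p$-value we mean any random variable $p$ with values in $[0, \infty]$, valid or not.
Its test function rejects at level $\alpha$ if $p \leq \alpha$, and we write $e = 1/p$ throughout.
A \emph{level} is a random variable $\al$ with values in $(0, \infty)$.
Its \emph{size} and \emph{size distortion} are
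\begin{align*}
	S = \P(p \leq \al \mid \al) \quad \textnormal{and} \quad D = S/\al.
\end{align*}
Inequalities between random variables are meant almost surely.

Except in Section \ref{sec:discrete}, we assume that $\P$ is \emph{atomless}.
This holds for continuous data.
It also holds for arbitrary data if the level may depend on an independent uniform variable, as in \citet{koning2026}.
Under a finite atomless measure, a set of measure $m$ has subsets of every measure in $[0, m]$ \citep{sierpinski1922}.
It follows that an event of positive probability carries random variables with any prescribed conditional distribution.
It also follows that events can be padded.

\begin{lem}[Padding]\label{lem:padding}
Let $R_i$ be countably many disjoint events, and let $w_i \geq \P(R_i)$ with $\sum_i w_i = 1$.
Then the sample space has a partition into cells $C_i \supseteq R_i$ with $\P(C_i) = w_i$.
\end{lem}
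\begin{proof}
The complement of $\bigcup_i R_i$ has probability $\sum_i (w_i - \P(R_i))$.
Successively cut off pieces of probability $w_i - \P(R_i)$, and add the remaining null set to any cell.
\end{proof}

\subsection{Weighing distortions}
To weigh distortions we use a \emph{certainty equivalent}, a notion that \citet{koning2023} applies to evidence variables.
This is a map $\rho$ from finite non-negative random variables to $[0, \infty]$ such that $\rho(c) = c$ for constants, and $\rho(Y) \leq \rho(Z)$ whenever $Y \leq Z$.

\begin{dfn}[$\rho$-post-hoc validity]
A $p$-value is $\rho$-post-hoc if $\rho(D) \leq 1$ for every level $\al$.
\end{dfn}

The post-hoc $p$-values of \citet{koning2023} correspond to $\rho = \E$.
We call $\rho$ \emph{regular} if $\rho(Y)$ depends only on the distribution of $Y$, and $\rho(cY) \to \rho(Y)$ as $c \uparrow 1$.
We call it \emph{tail-continuous} if $\rho(Y \wedge n) \to \rho(Y)$ as $n \to \infty$.
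Both properties hold for quantiles, for expected shortfall, for the essential infimum and supremum, and for all the means $\rho_h(Y) = (\E\,Y^h)^{1/h}$.
Here $\rho_0(Y) = \exp(\E \log Y)$, read as 0 if the negative part of $\log Y$ is not integrable.

\subsection{An example}
\begin{exm}[$\alpha$-hacking at every level]\label{exm:hacking}
Let $p$ be uniform on $(0, 1)$.
The rule in Example 1 of \citet{koning2023} reports the level $.01$ if $p \leq .01$, and $.05$ otherwise.
Its distortion is $100$ with probability $.01$ and $80/99$ with probability $.99$.
The median distortion is below 1, which suggests that the median is far more forgiving than the mean of $1.8$.

Now report $.05$ if $.01 < p \leq .01 + 4/9$, and $.01$ otherwise.
This rule makes the same rejections at the same levels.
But its sizes are $.01/(5/9) = .018$ at level $.01$, and $.04/(4/9) = .09$ at level $.05$.
Hence $D = 1.8$ with probability one, and $\rho(D) = 1.8$ for every certainty equivalent.
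\end{exm}

\section{The distribution of the size distortion}\label{sec:main}

\subsection{Attainable distortions}
Example \ref{exm:hacking} shows that a large distortion on a rare event can be traded for a smaller one on a more likely event, without changing the mean.
The opposite trade is limited, because the distortion never exceeds $1/\al$.
The order that captures this asymmetry is the star-shaped order.

\begin{dfn}[Star-shaped order]
For random variables with values in $[0, \infty]$, we write $Y \sso Z$ if $\E[Y\,\I\{Y > t\}] \leq \E[Z\,\I\{Z > t\}]$ for all $t \geq 0$.
\end{dfn}

This relation is transitive, depends only on distributions, is preserved if both sides are scaled by the same constant, and is implied by $Y \leq Z$.

\begin{thm}\label{thm:main}
Every level satisfies $D \sso 1/p$.
Conversely, let $Y$ be finite and non-negative with $Y \sso 1/p$, and let $\varepsilon \in (0, 1)$.
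Then there are a level with countably many values and a random variable $Y'$ distributed as $Y$ such that
\begin{align}\label{eq:approx}
	(1 - \varepsilon) Y' \leq D \leq Y' + \varepsilon.
\end{align}
In particular, a distribution on $[0, \infty)$ is a weak limit of distributions of size distortions if and only if it lies below $1/p$ in the star-shaped order.
\end{thm}
\begin{proof}
Since $D \leq 1/\al$, conditioning on $\al$ gives
\begin{align*}
	\E[D\,\I\{D > t\}]
		\leq \E[D\,\I\{1/\al > t\}]
		= \E\left[\frac{\I\{e \geq 1/\al > t\}}{\al}\right]
		\leq \E[e\,\I\{e > t\}].
\end{align*}
These inequalities pass to weak limits, because $x \mapsto x\,\I\{x > t\}$ is non-negative and lower semicontinuous.
It remains to prove \eqref{eq:approx}.

If $\P(e = \infty) > 0$, replace $e$ on this event by a finite non-negative variable with infinite mean, and call the result $e_0$.
Otherwise put $e_0 = e$.
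In both cases $e_0$ is finite, $e_0 \leq e$ and $Y \sso e_0$.
Fix $r > 1$ with $r^{-3} \geq 1 - \varepsilon$.
For $k \in \mathbb{Z}$, put
\begin{align*}
	E_k = \{r^k < e_0 \leq r^{k+1}\}, \quad
	B_k = \{e_0 > r^k\}, \quad
	w_k = \P(r^k < Y \leq r^{k+1}), \quad
	m_k = r^{k-1} w_k.
\end{align*}
The measure $\mu(A) = \sum_j r^j\,\P(A \cap E_j)$ is $\sigma$-finite and atomless, and
\begin{align}\label{eq:supply}
	\mu(B_k)
		\geq \frac{\E[e_0\,\I\{e_0 > r^k\}]}{r}
		\geq \frac{\E[Y\,\I\{Y > r^k\}]}{r}
		\geq \sum_{j \geq k} m_j.
\end{align}

\emph{Step 1: choosing the rejections.}
We construct disjoint events $R_k \subseteq B_k$ with $\mu(R_k) = m_k$.
If $\mu$ is infinite, then $\mu(B_k) = \infty$ for every $k$, since $\mu(B_k^c) \leq r^k$.
We can then enumerate $\mathbb{Z}$ and choose the $R_k$ one at a time, as at each stage only a set of finite measure has been used.

If $\mu$ is finite, take $U_j$ uniform on $(0, 1)$ conditionally on $E_j$, for each $E_j$ of positive probability.
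Define $H = \mu(B_{j+1}) + \mu(E_j) U_j$ on such an $E_j$, and $H = \infty$ elsewhere.
The image of $\mu$ under $H$ is Lebesgue measure on the interval from 0 to the total mass of $\mu$, and $\{H < \mu(B_k)\} \subseteq B_k$.
By \eqref{eq:supply}, the events $R_k = \{\sum_{j > k} m_j \leq H < \sum_{j \geq k} m_j\}$ are as required.

\emph{Step 2: padding.}
For $j \geq k$, let $R_{kj} = R_k \cap E_j$ and $w_{kj} = r^{j-k+1}\,\P(R_{kj})$.
Then $w_{kj} \geq \P(R_{kj})$ and $\sum_j w_{kj} = \mu(R_k)/r^{k-1} = w_k$.
Lemma \ref{lem:padding} gives a partition into cells $C_{kj} \supseteq R_{kj}$ of probability $w_{kj}$, and one further cell $C_*$ of probability $\P(Y = 0)$.
We ignore cells of probability zero.
Since $p \leq r^{-j}$ on $R_{kj}$,
\begin{align}\label{eq:cell}
	\P(p \leq r^{-j} \mid C_{kj}) \geq \P(R_{kj})/w_{kj} = r^{k-1} r^{-j}.
\end{align}

\emph{Step 3: choosing the levels.}
Fix $C = C_{kj}$ and $y = r^{k-1}$, and let $a^* = \sup\{a > 0 : \P(p \leq a \mid C) \geq ya\}$.
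By \eqref{eq:cell}, this set is non-empty and $0 < a^* \leq 1/y$.
By monotonicity, $\P(p \leq a^* \mid C) \geq y a^*$.
Hence every $a \in (a^*, r a^*)$ satisfies
\begin{align*}
	r^{k-2} < \P(p \leq a \mid C)/a < r^{k-1}.
\end{align*}
On $C_*$, every $a > 1/\varepsilon$ makes this ratio smaller than $\varepsilon$.
Each of the countably many cells thus has an interval of suitable levels, so we can give all cells different ones.
This defines $\al$.
As conditioning on $\al$ is conditioning on the cell, $r^{k-2} < D < r^{k-1}$ on $C_{kj}$, and $D < \varepsilon$ on $C_*$.

Finally, put $Y' = 0$ on $C_*$.
On $\bigcup_j C_{kj}$, which has probability $w_k$, give $Y'$ the conditional distribution of $Y$ given $r^k < Y \leq r^{k+1}$.
Then $Y'$ is distributed as $Y$, and $r^{-3} Y' \leq D \leq Y'$ outside $C_*$.
\end{proof}

\begin{exm}[Traditional $p$-values]
If $p$ is uniform on $(0, 1)$, then $\E[e\,\I\{e > t\}] = \infty$ for every $t$.
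Every distribution on $[0, \infty)$ can therefore be approximated by a size distortion.
For instance, the size can be made at least a thousand times the level with probability one.
\end{exm}

\begin{rmk}[The error $\varepsilon$ is unavoidable]
Let $e$ be $0$ or $2$, and let $Y$ be $1/2$ or $3/2$, in both cases with equal probabilities.
Then $Y \sso e$.
But $\E\,D \geq 1$ forces $\al = 1/2$ on $\{e = 2\}$, in which case $D$ has only one positive value and never exceeds it.
If $D \geq Y'$, then $\E\,D = 1 = \E\,Y'$ gives $D = Y'$, which has two positive values.
So no level satisfies $D \geq Y'$.
\end{rmk}

\subsection{All notions of post-hoc validity}
Theorem \ref{thm:main} removes the level from the definition of post-hoc validity.
It also tells us which classes of $p$-values can arise from such a definition.

\begin{thm}\label{thm:classification}
For every regular certainty equivalent $\rho$,
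\begin{align}\label{eq:worst}
	\sup_{\al} \rho(D) = \sup\{\rho(Y) : Y \textnormal{ finite},\ Y \sso 1/p\}.
\end{align}
Moreover, a class $\mathcal{C}$ of random variables equals $\{1/p : p \textnormal{ is $\rho$-post-hoc}\}$ for some regular $\rho$ if and only if its members are finite and non-negative, and
\begin{enumerate}[(i)]
	\item $Y \in \mathcal{C}$ whenever $Y \sso Z$ for some $Z \in \mathcal{C}$,
	\item $Y \in \mathcal{C}$ whenever $cY \in \mathcal{C}$ for all $c \in (0, 1)$,
	\item the constants in $\mathcal{C}$ are exactly those in $[0, 1]$.
\end{enumerate}
\end{thm}
\begin{proof}
The left side of \eqref{eq:worst} is at most the right side because $D \sso e$.
For the reverse inequality, \eqref{eq:approx} gives $\rho(D) \geq \rho((1 - \varepsilon)Y)$, and we let $\varepsilon \downarrow 0$.

Let $\mathcal{C}$ come from a regular $\rho$.
If $\P(e = \infty) > 0$ then $2 \sso e$, so the members of $\mathcal{C}$ are finite.
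Property (i) follows from \eqref{eq:worst} and transitivity.
For (ii), let $Z \sso Y$ be finite.
Then $cZ \sso cY$, so $\rho(cZ) \leq 1$ for all $c < 1$, and so $\rho(Z) \leq 1$.
For (iii), note that $Y \sso c$ implies $Y \leq c$, so that \eqref{eq:worst} equals $c$ if $e \equiv c$.

Conversely, given (i)--(iii), put $\rho(Y) = \inf\{c > 0 : Y/c \in \mathcal{C}\}$.
This map is positively homogeneous.
It is monotone and law-invariant by (i), and fixes constants by (iii), so it is a regular certainty equivalent.
By (i) and (ii), $\rho(Y) \leq 1$ if and only if $Y \in \mathcal{C}$.
By \eqref{eq:worst} and (i), $p$ is $\rho$-post-hoc if and only if $1/p \in \mathcal{C}$.
\end{proof}

For $\rho = \E$, the right side of \eqref{eq:worst} is $\E\,1/p$, and we recover Theorem 2 of \citet{koning2023}.
His proof uses that the worst level is $p$ itself.
By \eqref{eq:worst}, the worst case equals $\rho(1/p)$ for all finite $1/p$ precisely when $\rho$ is monotone in the star-shaped order.

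\section{Connection to $e$-values}\label{sec:e-values}

\subsection{Necessity}
The tests at levels in $(0, 1)$ only depend on $e\,\I\{e > 1\}$.
They are therefore of the form $\alpha \mapsto \I\{e' \geq 1/\alpha\}$ for some $e$-value $e'$ if and only if
\begin{align}\label{eq:truncated}
	\E[e\,\I\{e > 1\}] \leq 1.
\end{align}
We show that \eqref{eq:truncated} is necessary for any notion of post-hoc validity.
The construction works for any menu of levels, and for any loss in place of the indicator of a false rejection.

\begin{prp}\label{prp:losses}
Let $A \subset (0, \infty)$ be countable, let $\ell_a$, $a \in A$, be non-negative random variables, and put $e_A = \sup_{a \in A} \ell_a/a$.
If $\E[e_A\,\I\{e_A > 1\}] > 1$, then there are $c > 1$ and a level with finitely many values, all in $A$, such that $\E[\ell_{\al} \mid \al] \geq c\,\al$.
\end{prp}
\begin{proof}
By monotone convergence there are distinct $a_1, \dots, a_n \in A$ and $K < \infty$ such that $Z = K \wedge \max_i \ell_{a_i}/a_i$ satisfies $\E[Z\,\I\{Z > 1\}] > 1$.
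For $c > 1$ close enough to 1, we then have $\E[Z\,\I\{Z > c\}] \geq c$.
Let $R_i$ be the part of $\{Z > c\}$ on which $i$ is the first index attaining the maximum, and put $v_i = \E[Z\,\I\{R_i\}]/c$.
Then $\P(R_i) \leq v_i$ and $\sum_i \P(R_i) \leq 1 \leq \sum_i v_i$.
So we can choose $w_i \in [\P(R_i), v_i]$ that sum to 1.
Take cells $C_i$ from Lemma \ref{lem:padding}, and set $\al = a_i$ on $C_i$.
Then $\E[\ell_{a_i} \I\{C_i\}] \geq c\,a_i v_i \geq c\,a_i\,\P(C_i)$.
\end{proof}

\begin{thm}\label{thm:necessity}
Exactly one of the following holds:
\begin{enumerate}[(i)]
	\item $\E[e\,\I\{e > 1\}] \leq 1$,
	\item some level with finitely many values, all in $(0, 1)$, satisfies $S > \al$ with probability one.
\end{enumerate}
Hence every $\rho$-post-hoc $p$-value satisfies \eqref{eq:truncated}, for every certainty equivalent $\rho$.
For $\rho = \essinf$, the converse holds as well.
\end{thm}
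\begin{proof}
If (i) fails, apply Proposition \ref{prp:losses} with $A = \mathbb{Q} \cap (0, 1)$ and $\ell_a = \I\{p \leq a\}$, so that $e_A = e\,\I\{e > 1\}$.
This gives (ii) with $D \geq c > 1$, so $\rho(D) \geq c$.
If (i) holds, then $\E[D\,\I\{D > 1\}] \leq 1$ for every level by Theorem \ref{thm:main}.
This rules out $\P(D > 1) = 1$, and gives $\essinf D \leq 1$.
\end{proof}

Statement (ii) involves neither a measure of distortion nor a way of weighing it.
So $e$-values are necessary for every notion of validity that refuses a procedure whose size exceeds its level with certainty.

\begin{rmk}[Other procedures]
In Proposition \ref{prp:losses}, $\ell_a$ may be the rejection probability of a randomized test, the indicator that a confidence set misses its target, or a false discovery proportion.
The same necessity therefore holds for post-hoc confidence sets and post-hoc multiple testing.
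\end{rmk}

\subsection{Sufficiency}
Not every notion accepts all $e$-values: \citet{koning2023} shows that the maximum size distortion only accepts $p \geq 1$.
We find that this depends on nothing more than the treatment of classical tests.
An exact classical test at level $\alpha$ corresponds to a $p$-value that equals $\alpha$ with probability $\alpha$, and $\infty$ otherwise.
It rejects at level $\alpha$ or larger, and never at a smaller level.

\begin{thm}\label{thm:sufficiency}
For a regular and tail-continuous $\rho$, the following are equivalent:
\begin{enumerate}[(i)]
	\item exact classical tests are $\rho$-post-hoc, for every $\alpha \in (0, 1)$,
	\item $\rho(Y) \leq 1$ whenever $\E\,Y \leq 1$,
	\item every $p$ with $\E\,1/p \leq 1$ is $\rho$-post-hoc.
\end{enumerate}
In that case, $\rho(D) \leq 1$ for every level with values in $(0, 1)$ if and only if \eqref{eq:truncated} holds.
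\end{thm}
\begin{proof}
Assume (i), and let $\E\,Y \leq 1$ and $n > 1$.
The exact classical test at level $1/n$ has $\E[e\,\I\{e > t\}] = \I\{t < n\}$, so $Y \wedge n \sso e$.
By \eqref{eq:worst}, $\rho(Y \wedge n) \leq 1$, and (ii) follows as $n \to \infty$.
Next, (ii) implies (iii) because $\E\,D \leq \E\,e$, and (i) is a special case of (iii).

For the last claim, necessity is Theorem \ref{thm:necessity}.
Sufficiency follows from (ii), since $\al < 1$ gives $\E\,D = \E[\I\{p \leq \al\}/\al] \leq \E[e\,\I\{e > 1\}]$.
\end{proof}

\subsection{Merging}
Condition \eqref{eq:truncated} ignores values of $e$ up to 1, which play no role in a single study.
They do matter when studies are combined.
If we insist that independent $p$-values can be multiplied, the truncation disappears, and a single example determines the entire notion.

\begin{thm}\label{thm:products}
Let $\rho$ be regular, and suppose that products of independent $\rho$-post-hoc $p$-values are $\rho$-post-hoc.
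Then every $\rho$-post-hoc $p$-value satisfies $\E\,1/p \leq 1$.
If $\rho$ is also tail-continuous, then exactly one of the following holds:
\begin{enumerate}[(i)]
	\item a $p$-value is $\rho$-post-hoc if and only if $\E\,1/p \leq 1$,
	\item no non-constant $p$-value with $\E\,1/p = 1$ is $\rho$-post-hoc.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:worst}, being $\rho$-post-hoc depends only on the distribution of $p$.
Let $p$ be $\rho$-post-hoc, and let $\Pi_n$ be a product of $n$ independent copies of $e$.
Then $1/\Pi_n$ is $\rho$-post-hoc, so Theorem \ref{thm:necessity} gives
\begin{align*}
	(\E\,e)^n = \E\,\Pi_n \leq 1 + \E[\Pi_n \I\{\Pi_n > 1\}] \leq 2, \quad \textnormal{for all } n.
\end{align*}
Hence $\E\,e \leq 1$.

Clearly (i) and (ii) exclude each other.
If (ii) fails, we may take $e$ non-constant with $\E\,e = 1$.
Then $\gamma = \E\sqrt{e} < 1$ by Jensen's inequality.
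Let $Y$ be bounded by a constant $b$, with $\E\,Y < 1$.
For all $t \leq b$,
\begin{align*}
	\E[\Pi_n \I\{\Pi_n > t\}] \geq 1 - \E[\Pi_n \I\{\Pi_n \leq b\}] \geq 1 - \sqrt{b}\,\gamma^n,
\end{align*}
which exceeds $\E\,Y$ for large $n$.
So $Y \sso \Pi_n$, and $\rho(Y) \leq 1$ by \eqref{eq:worst}.
Regularity and tail-continuity extend this to all $Y$ with $\E\,Y \leq 1$.
Theorem \ref{thm:sufficiency} and the first claim now give (i).
\end{proof}

\begin{rmk}[Sharpness]
Case (ii) occurs for $\rho_h$ with $h > 1$; see Example \ref{exm:means}.
Closure under products cannot be dropped, as $\rho = \essinf$ shows.
Neither can tail-continuity: if $\rho(Y) = \E\,Y$ for bounded $Y$ and $\rho(Y) = \infty$ otherwise, then exactly the bounded $e$-values are accepted.
\end{rmk}

\section{Beyond the size ratio}\label{sec:general}
We now drop the ratio, and study the size and the level jointly.

\subsection{Attainable sizes}
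\begin{thm}\label{thm:sizes}
Let $\nu$ be a distribution on $(0, \infty)$, and let $s : (0, \infty) \to [0, 1]$ be measurable.
There is a level with distribution $\nu$ and $S \geq s(\al)$ if and only if
\begin{align*}
	\int_{(0, a]} s\,d\nu \leq \P(p \leq a), \quad \textnormal{for all } a > 0.
\end{align*}
\end{thm}
\begin{proof}
Write $G(a)$ for the left side and $F(a)$ for the right side.
If such a level exists, then $G(a) \leq \E[S\,\I\{\al \leq a\}] = \P(p \leq \al \leq a) \leq F(a)$.

Conversely, set $U = F(p)$, except on the countably many events $\{p = x\}$ of positive probability, on which we spread $U$ uniformly over $(\P(p < x), \P(p \leq x))$.
Then $U$ is uniform on $(0, 1)$, and $p$ is almost surely the $U$-quantile of $F$.
Let $m = \int s\,d\nu$.
On $\{U < m\}$, put $\al = \min\{a : G(a) \geq U\}$.
On $\{U \geq m\}$, give $\al$ the conditional distribution $(1 - s)\,d\nu/(1 - m)$.
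Then $\al$ has distribution $\nu$.
On $\{U < m\}$ we have $F(\al) \geq G(\al) \geq U$, and so $p \leq \al$.
Hence $\P(p \leq \al,\ \al \in B) \geq \int_B s\,d\nu$ for every Borel set $B$, which means that $S \geq s(\al)$.
\end{proof}

\subsection{A formula for the worst case}
A \emph{distortion measure} is a function $d : [0, 1] \times (0, \infty) \to [-\infty, \infty)$ of the size $s$ and the level $a$.
We assume that it is finite for $s > 0$, non-decreasing in $s$, and non-increasing and right-continuous in $a$.
For real $\lambda$, define
\begin{align*}
	\psi_\lambda(a) = \sup_{0 < s \leq 1} \frac{(d(s, a) - \lambda)_+}{s},
\end{align*}
with $\psi_\lambda(0) = \lim_{a \downarrow 0} \psi_\lambda(a)$ and $\psi_\lambda(\infty) = 0$.
Theorem \ref{thm:duality} reduces the search over all levels to a search over one number.
We prove it in Appendix \ref{proof:duality}.

\begin{thm}\label{thm:duality}
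Suppose that $\P(p < \infty) > 0$.
Then
\begin{align}\label{eq:duality}
	\sup_{\al} \E\,d(S, \al) = \inf_\lambda \left\{\lambda + \E\,\psi_\lambda(p)\right\},
\end{align}
where the supremum is over the levels for which the expectation is defined, and the infimum is over real $\lambda \geq \sup_a d(0, a)$.
The infimum is attained if it is finite.
Restricting to levels with finitely many values does not change the supremum.
\end{thm}

\subsection{Examples}
\begin{exm}[Validity with high probability]
Let $c > 0$ and $d(s, a) = \I\{s > ca\}$.
For $\lambda \geq 0$ we have $\psi_\lambda(a) = (1 - \lambda)_+ \I\{ca < 1\}/(ca)$, so that
\begin{align*}
	\sup_{\al} \P(D > c) = \min\left\{1, \frac{\E[e\,\I\{e > c\}]}{c}\right\}.
\end{align*}
For $\delta < 1$, every level therefore bounds its size with probability at least $1 - \delta$ if and only if $\E[e\,\I\{e > 1\}] \leq \delta$.
The median of Example \ref{exm:hacking} is the case $\delta = 1/2$.
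As a post-hoc criterion at levels below 1, it turns out to be twice as demanding as the mean.
\end{exm}

\begin{exm}[Generalized means]\label{exm:means}
For $1 \leq h < \infty$, take $d(s, a) = (s/a)^h$.
Then $\psi_\lambda(p) = (e^h - \lambda)_+$ for $\lambda \geq 0$, and the infimum is at $\lambda = 0$.
So $p$ is $\rho_h$-post-hoc if and only if $\E\,e^h \leq 1$, which is the $h$-validity of \citet{koning2023}.

For $-\infty < h < 1$ the answer is different.
Take $d(s, a) = L(s/a)$, where $L(y) = (y^h - 1)/h$, read as $\log y$ if $h = 0$.
Substituting $y = s/a$ gives $\psi_\lambda(p) = e \sup_{0 < y \leq e} (L(y) - \lambda)_+/y$ on $\{e > 0\}$.
If $\lambda = L(\tau) - \tau^h$ for some $\tau > 0$, then $(L(y) - \lambda)/y$ increases up to $y = \tau$ and decreases thereafter.
Hence $\lambda + \psi_\lambda(p) = L_\tau(e)$, where
\begin{align*}
	L_\tau(x) =
	\begin{cases}
		\max\{L(x),\ L(\tau) - \tau^h\}, & x < \tau, \\
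		L(\tau) + \tau^{h-1}(x - \tau), & x \geq \tau.
	\end{cases}
\end{align*}
The only permitted values of $\lambda$ not of this form are $\lambda = -1/h$ if $h > 0$, and $\lambda \geq -1/h$ if $h < 0$.
Both make $\lambda + \E\,\psi_\lambda(p)$ positive.
We conclude that $p$ is $\rho_h$-post-hoc if and only if $\E\,L_\tau(1/p) \leq 0$ for some $\tau > 0$.

The loss $L_\tau$ grows linearly, however slowly $L$ grows.
For $h < 1$, bounding the $h$-mean of the size distortion is thus much stronger than bounding the $h$-mean of $e$.
\end{exm}

\section{Discrete data}\label{sec:discrete}
In this section $\P$ may have atoms, and the level may not be randomized.
The inequality $D \sso e$ still holds, since its proof did not use that $\P$ is atomless.
Exact necessity, however, fails on any space that splits into an atom and two other events of positive probability.

\begin{exm}[One atom suffices]
Partition the sample space into an atom $B$ and events $A_1$ and $A_2$, with positive probabilities $\eta$, $q_1$ and $q_2$.
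Let $p = q_1/(q_1 + \eta)$ on $A_1$, $p = q_1 + q_2$ on $A_2$, and $p = \infty$ on $B$.
Then $\E[e\,\I\{e > 1\}] = q_1 + \eta + q_2/(q_1 + q_2) > 1$.
Any level takes a constant value $a$ on $B$.
The size at $a$ is $0$ if $a < q_1/(q_1 + \eta)$, at most $q_1/(q_1 + \eta)$ if $a < q_1 + q_2$, and at most $q_1 + q_2$ in any case.
So it never exceeds $a$.
\end{exm}

For permutation and rank tests, the relevant case is that of $N$ equally likely outcomes.
Let $\kappa_N$ be the supremum of $\E[e\,\I\{e > 1\}]$ over the $p$-values on this space for which no level has $S > \al$ at every outcome.
For every certainty equivalent $\rho$, a $\rho$-post-hoc $p$-value then satisfies $\E[e\,\I\{e > 1\}] \leq \kappa_N$, and this bound is sharp for $\rho = \essinf$.

\begin{thm}\label{thm:discrete}
There is an absolute constant $C$ such that, for all $N \geq 2$,
\begin{align*}
	1 + \frac{\sqrt{2N} - 3}{N} \leq \kappa_N \leq 1 + \frac{C}{\sqrt{N}}.
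\end{align*}
\end{thm}

The proof is in Appendix \ref{proof:discrete}.
It gives the exact order of $\kappa_N - 1$, but we have not determined the leading constant.

\begin{thebibliography}{99}

\bibitem[Barlow et~al.(1969)]{barlow1969}
R.~E. Barlow, A.~W. Marshall and F.~Proschan.
Some inequalities for starshaped and convex functions.
\emph{Pacific Journal of Mathematics}, 29:19--42, 1969.

\bibitem[Berger et~al.(1994)]{berger1994}
J.~O. Berger, L.~D. Brown and R.~L. Wolpert.
A unified conditional frequentist and Bayesian test for fixed and sequential simple hypothesis testing.
\emph{Annals of Statistics}, 22:1787--1807, 1994.

\bibitem[Chugg et~al.(2026a)]{chugg2026a}
B.~Chugg, T.~Lardy, A.~Ramdas and P.~Gr\"unwald.
On admissibility in post-hoc hypothesis testing.
\emph{International Journal of Approximate Reasoning}, 191:109634, 2026a.

\bibitem[Chugg et~al.(2026b)]{chugg2026b}
B.~Chugg, E.~Gauthier, M.~I. Jordan, A.~Ramdas and I.~Waudby-Smith.
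Post-hoc large-sample statistical inference.
arXiv:2603.08002, 2026b.

\bibitem[Gr\"unwald(2023)]{grunwald2023}
P.~Gr\"unwald.
The e-posterior.
arXiv:2301.01335, 2023.

\bibitem[Gr\"unwald(2024)]{grunwald2024}
P.~Gr\"unwald.
Beyond Neyman--Pearson: e-values enable hypothesis testing with a data-driven alpha.
\emph{Proceedings of the National Academy of Sciences}, 121(39):e2302098121, 2024.

\bibitem[Hardy and Wright(2008)]{hardy2008}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, sixth edition, 2008.

\bibitem[Hemerik and Koning(2024)]{hemerik2024}
J.~Hemerik and N.~W. Koning.
Choosing alpha post hoc: the danger of multiple standard significance thresholds.
arXiv:2410.02306, 2024.

\bibitem[Kamenica and Gentzkow(2011)]{kamenica2011}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101:2590--2615, 2011.

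\bibitem[Katsevich and Ramdas(2020)]{katsevich2020}
E.~Katsevich and A.~Ramdas.
Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings.
\emph{Annals of Statistics}, 48:3465--3487, 2020.

\bibitem[Kiefer(1977)]{kiefer1977}
J.~Kiefer.
Conditional confidence statements and confidence estimators.
\emph{Journal of the American Statistical Association}, 72:789--808, 1977.

\bibitem[Koning(2023)]{koning2023}
N.~W. Koning.
Post-hoc $\alpha$ hypothesis testing and the post-hoc $p$-value.
arXiv:2312.08040, 2023.

\bibitem[Koning(2026)]{koning2026}
N.~W. Koning.
Axioms for validity: from tests, e-values and p-values to decisions.
arXiv:2605.28429, version of 23 November 2026.

\bibitem[Ramdas and Wang(2025)]{ramdas2025}
A.~Ramdas and R.~Wang.
Hypothesis testing with e-values.
\emph{Foundations and Trends in Statistics}, 2025. arXiv:2410.23614.

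\bibitem[Shaked and Shanthikumar(2007)]{shaked2007}
M.~Shaked and J.~G. Shanthikumar.
\emph{Stochastic Orders}.
Springer, 2007.

\bibitem[Sierpi\'nski(1922)]{sierpinski1922}
W.~Sierpi\'nski.
Sur les fonctions d'ensemble additives et continues.
\emph{Fundamenta Mathematicae}, 3:240--246, 1922.

\bibitem[Vovk(1993)]{vovk1993}
V.~Vovk.
A logic of probability, with application to the foundations of statistics.
\emph{Journal of the Royal Statistical Society B}, 55:317--351, 1993.

\bibitem[Wang and Ramdas(2022)]{wang2022}
R.~Wang and A.~Ramdas.
False discovery rate control with e-values.
\emph{Journal of the Royal Statistical Society B}, 84:822--852, 2022.

\bibitem[Xu et~al.(2024)]{xu2024}
Z.~Xu, R.~Wang and A.~Ramdas.
Post-selection inference for e-value based confidence intervals.
\emph{Electronic Journal of Statistics}, 18:2292--2338, 2024.

\end{thebibliography}

\appendix

\section{Connection to \citet{koning2026}}\label{sec:koning}
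\citet{koning2026} considers levels in $(0, 1)$ and treats all non-rejections as the same decision, a convention that he motivates separately.
He imposes three axioms: validity depends only on the distribution of the decision, it agrees with classical validity at constant levels, and both validity and invalidity are preserved if the level is selected independently of the data.
His Theorem 1 states that these axioms force the criterion $\E\,D \leq 1$.
Post-hoc validity then amounts to \eqref{eq:truncated}.

For the necessity of \eqref{eq:truncated}, Theorem \ref{thm:necessity} replaces the three axioms by one of their consequences: a procedure with $S > \al$ almost surely is invalid.
This is strictly weaker.
For example, the two rules in Example \ref{exm:hacking} make the same decisions, but $\rho_{1/2}(D) \approx .98$ for the first and $\rho_{1/2}(D) = 1.8$ for the second.
So $\rho_{1/2}$ violates the first axiom, as does the median, while both are covered by our results.

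The weights in the proof of Proposition \ref{prp:losses} play the role of the mixture weights in his Proposition 1, which writes the distribution of the decision as a mixture of invalid tests.
The difference is that we realize the mixture by a level for the given test function on the given sample space.
This is what makes the first axiom unnecessary.

For sufficiency, neither result contains the other.
Theorem \ref{thm:sufficiency} applies to notions such as $\rho_{1/2}$ that violate his axioms, but it takes the ratio as given, whereas he derives it.
Theorem \ref{thm:products} also covers values of $e$ below 1, which are outside the scope of the three axioms.
\citet{koning2026} gives a separate numerical characterization of $e$-values based on averaging; ours is based on products.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:duality}}\label{proof:duality}
\begin{proof}
The function $\psi_\lambda$ is non-negative and non-increasing.
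On $(0, \infty)$ it is a supremum of lower semicontinuous functions, so it is also right-continuous.
If $\lambda \geq \sup_a d(0, a)$, then $d(S, \al) \leq \lambda + S\,\psi_\lambda(\al)$, with the convention $0 \cdot \infty = 0$.
Moreover,
\begin{align*}
	\E[S\,\psi_\lambda(\al)] = \E[\I\{p \leq \al\}\,\psi_\lambda(\al)] \leq \E\,\psi_\lambda(p).
\end{align*}
So the left side of \eqref{eq:duality} is at most the right side.

For the reverse inequality, call a finite list of triples $(w_i, s_i, a_i) \in (0, \infty) \times [0, 1] \times (0, \infty)$ a \emph{plan} if
\begin{align*}
	\sum_{i : a_i \leq a} w_i s_i \leq \P(p \leq a), \quad \textnormal{for all } a > 0.
\end{align*}
Its mass is $\sum_i w_i$ and its value is $\sum_i w_i\,d(s_i, a_i)$.
For $m \geq 0$, let $V(m)$ be the supremum of the values of the plans of mass $m$, where the empty plan gives $V(0) = 0$.
We have $V(m) > -\infty$ for $m > 0$, by using a single triple with $\P(p \leq a_1) > 0$ and $s_1 > 0$ small.
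Scaling the weights of two plans by $\theta$ and $1 - \theta$ and joining the lists gives a plan, so $V$ is concave.

Given a plan of mass 1, we can increase the $a_i$ slightly to make them distinct.
The result is still a plan, and by right-continuity its value changes arbitrarily little.
Theorem \ref{thm:sizes} then gives a level that equals $a_i$ with probability $w_i$, and has size at least $s_i$ there.
Hence the supremum of $\E\,d(S, \al)$ over levels with finitely many values is at least $V(1)$.
If $V(1) = \infty$, we are done.

Otherwise, concavity makes $V$ finite everywhere, and there is a real $\lambda$ with $V(m) \leq V(1) + \lambda(m - 1)$ for all $m \geq 0$.
Every plan therefore satisfies
\begin{align}\label{eq:lagrange}
	\sum_i w_i\,(d(s_i, a_i) - \lambda) \leq V(1) - \lambda.
\end{align}
The single triple $(w, 0, a)$ is a plan for every $w$, so $d(0, a) \leq \lambda$ for all $a$.

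Now take $0 < a_1 < \dots < a_n$, and put $I_1 = [0, a_1]$ and $I_i = (a_{i-1}, a_i]$ for $i > 1$.
For any $s_i \in (0, 1]$, the triples $(\P(p \in I_i)/s_i, s_i, a_i)$ with positive weight form a plan, and so does any sublist.
Dropping negative terms in \eqref{eq:lagrange} and taking the supremum over each $s_i$ gives
\begin{align*}
	\sum_i \P(p \in I_i)\,\psi_\lambda(a_i) \leq V(1) - \lambda.
\end{align*}
We apply this to the grids $\{i 2^{-k} : 1 \leq i \leq k 2^k\}$ and let $k \to \infty$.
By right-continuity and monotone convergence, $\lambda + \E\,\psi_\lambda(p) \leq V(1)$.
This proves \eqref{eq:duality}, with the infimum attained at $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discrete}}\label{proof:discrete}
\begin{proof}
Call a level \emph{bad} if $S > \al$ at every outcome.

\emph{Lower bound.}
Let $K$ be the largest integer with $K(K + 1)/2 \leq N - 1$, so that $K > \sqrt{2N} - 2$.
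There are $K$ distinct positive integers with sum $N - 1$.
Let $e - 1$ take these values on $K$ outcomes, and put $e = 0$ elsewhere.
Then $\E[e\,\I\{e > 1\}] = (N - 1 + K)/N$, which exceeds the claimed bound.

Suppose that a bad level exists, and let $W$ be the set on which it takes some value $a$.
Let $m \geq 1$ be the number of outcomes in $W$ with $p \leq a$, and let $x \geq 1/a$ be the smallest value of $e$ among them.
Since $m/|W| > a \geq 1/x$, we have $|W| \leq mx - 1$.
The $m$ values of $e$ are distinct integers, so their values of $e - 1$ sum to at least $(x - 1) + (m - 1)x = mx - 1$.
Summing over all $W$ gives $N \leq N - 1$, a contradiction.

\emph{Upper bound.}
Suppose that no bad level exists.
Then $e \leq N$, as otherwise a constant level just below $1/N$ is bad.
Put $M = N\,\E[e\,\I\{e > 1\}]$, and assume that $M > 0$.

A \emph{group} is a non-empty set $G$ of outcomes on which $e > 1$.
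If $x$ is the minimum of $e$ on $G$, we define its \emph{capacity} as $\lceil x|G| \rceil - 1$, which is at least $|G|$.
On any superset of $G$ with at most that many elements, the test at level $1/x$ has conditional size larger than $1/x$.
Disjoint groups of total capacity at least $N$ could be padded to a partition into such supersets.
This would give a bad level, because merging cells with the same level preserves the strict inequality.
So disjoint groups have total capacity below $N$.

Define the \emph{loss} of $G$ as $\sum_G e$ minus its capacity.
It is at most $1 + \sum_G (e - x)$.
We will partition $\{e > 1\}$ into groups of total loss at most $C_0\sqrt{M}$, for an absolute constant $C_0$.
Then $M - C_0\sqrt{M} < N$, so $\sqrt{M} \leq \sqrt{N} + C_0$, and the theorem follows.

We first show that for each integer $k \geq 1$, any $n \geq 1$ outcomes with $e \in (k, k + 1]$ can be partitioned into groups of total loss at most $C_1 n^{3/7}$, for an absolute constant $C_1$.
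Let $Q = \lceil n^{2/5} \rceil$, and let $k = x_0 < \dots < x_J = k + 1$ be the fractions in $[k, k + 1]$ whose reduced denominators $q_j$ are at most $Q$.
These Farey fractions satisfy $g_j := x_{j+1} - x_j = 1/(q_j q_{j+1})$ and $q_j + q_{j+1} > Q$ \citep[Chapter III]{hardy2008}.
At most $q$ of $x_0, \dots, x_{J-1}$ have denominator $q$.
Using also that $q_0 = q_J = 1$, we get
\begin{align}\label{eq:farey}
	\sum_{j < J} \frac{1}{q_j} \leq Q,
	\qquad
	\sum_{j < J} g_j^2 \leq \frac{4}{Q^2} \sum_{j < J} \left(q_j^{-2} + q_{j+1}^{-2}\right) \leq \frac{8(1 + \log Q)}{Q^2}.
\end{align}
Let $n_j$ be the number of our outcomes with $e \in (x_j, x_{j+1}]$, and put $u_j = n_j g_j$.

If $u_j > 1$, cut $(x_j, x_{j+1}]$ into $b = \lceil \sqrt{u_j} \rceil$ equal parts, and let the outcomes in each non-empty part form a group.
The total loss of these groups is at most $b + u_j/b \leq 3\sqrt{u_j} \leq 3u_j^{2/3}$.

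If $u_j \leq 1$, place the $n_j$ outcomes at $x_j$.
Then, for $j = J - 1, \dots, 0$ in turn, form as many groups of exactly $q_j$ outcomes as possible from those at $x_j$, and move the remaining ones, fewer than $q_j$, to $x_{j-1}$.
None remain at the end, because $q_0 = 1$.
A group formed at $x_j$ has $e > x_j$ throughout, and $q_j x_j$ is an integer, so its capacity is at least $q_j x_j$.
Its loss is therefore at most $\sum_G (e - x_j)$.
Accounting for the initial placement and the moves, these groups have total loss at most
\begin{align*}
	\sum_{j : u_j \leq 1} u_j + \sum_{0 < j < J} q_j g_{j-1}
		\leq \sum_{j : u_j \leq 1} u_j^{2/3} + Q,
\end{align*}
by $q_j g_{j-1} = 1/q_{j-1}$ and \eqref{eq:farey}.
By H\"older's inequality and \eqref{eq:farey}, the loss of all groups together is at most
\begin{align*}
	Q + 3\sum_j (n_j g_j)^{2/3}
		\leq Q + 3n^{2/3}\Big(\sum_j g_j^2\Big)^{1/3}
		\leq Q + 6n^{2/5}(1 + \log Q)^{1/3}
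		\leq C_1 n^{3/7}.
\end{align*}

Finally, let $N_k$ be the number of outcomes with $e \in (k, k + 1]$, so that $\sum_{k \geq 1} kN_k \leq M$.
At most $\sqrt{M}$ outcomes belong to intervals with $k > \sqrt{M}$.
We let each of them form its own group, with loss at most 1.
For $k \leq \sqrt{M}$ we use the groups constructed above.
H\"older's inequality gives
\begin{align*}
	\sum_{k \leq \sqrt{M}} N_k^{3/7}
		\leq \Big(\sum_k kN_k\Big)^{3/7} \Big(\sum_{k \leq \sqrt{M}} k^{-3/4}\Big)^{4/7}
		\leq M^{3/7}\big(4M^{1/8}\big)^{4/7}
		= 4^{4/7}\sqrt{M}.
\end{align*}
So we may take $C_0 = 1 + 4^{4/7} C_1$.
\end{proof}

\end{document}
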